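\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ps}[1]{[\![ #1 ]\!]}
\newcommand{\psiint}{\psi_q\text{-}\mathrm{int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title{A short proof of the Katz isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

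\begin{document}

\begin{abstract}
The Katz isomorphism identifies the dual of the module of Galois-continuous functions on $o_L$ with the module of power series that remain integral under every power of the operator $\psi_q$. Katz announced it in 1977, and Ardakov and Berger proved it for $L=\mathbb{Q}_{p^2}$. We give a short proof that applies to every quadratic extension $L$ of $\Qp$. The argument takes place on the finite groups of torsion points of the Lubin--Tate group, and its one estimate comes from Strassman's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By Mahler's theorem, an integral measure on $\Zp$ is the same thing as an integral power series. Katz \cite[p.~60]{Ka1} announced an analogue in which the formal multiplicative group is replaced by a formal group of height two. For the Lubin--Tate groups of $\mathbb{Q}_{p^2}$, this analogue was proved by Ardakov and Berger \cite[Theorem 1.6.1]{AB}. It is the main technical result of their study of bounded functions on the character variety of Schneider and Teitelbaum \cite{ST}.

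The question behind \cite{AB}, whether every such function comes from a measure, has now been answered positively by Colovi\'c \cite{Cv} and, for quadratic fields, by Berger, Sprang and Steingart \cite{BSS}. Neither paper reproves the Katz isomorphism, on which the application to associated orders in \cite{BSS} depends. The purpose of this note is to give a simple proof of it.

\subsection{The dual Katz map}\label{setup}
Fix a quadratic extension $L$ of $\Qp$ inside $\Cp$, with ring of integers $o_L$, absolute Galois group $G_L$ and residue field of order $q$. Let $\pi$ be any uniformizer and let $\cG$ be the Lubin--Tate group of $\pi$, with a coordinate $Z$, group law $\oplus$, endomorphisms $[a](Z)$ and logarithm $\log_{\mathrm{LT}}(Z)$.

The homomorphisms from $\cG$ to the formal multiplicative group over $o_{\Cp}$ form a free $o_L$-module of rank one, the Tate module of the dual $p$-divisible group (see \cite[p.~177]{Ta} and \cite[\S 3]{ST}). The group $G_L$ acts on it by a continuous character $\tau:G_L\to o_L^\times$. Once a generator $\Delta_1$ is chosen, its elements are the series
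\[
\Delta_a(Z)=\Delta_1([a](Z))=\exp(a\Omega\log_{\mathrm{LT}}(Z))=\sum_{i\ge0}P_i(a\Omega)Z^i\ \in\ 1+Zo_{\Cp}\ps{Z}\qquad(a\in o_L).
\]
Here $P_i\in L[Y]$, and $\Omega\in o_{\Cp}$ satisfies $g(\Omega)=\tau(g)\Omega$ for $g\in G_L$.

Let $\cC=\cC^0_{\Gal}(o_L,o_{\Cp})$ be the $o_L$-algebra of continuous $f:o_L\to o_{\Cp}$ with $g(f(a))=f(\tau(g)a)$ for all $g\in G_L$ and $a\in o_L$. It contains the functions $\sfP_i:a\mapsto P_i(a\Omega)$.

A \emph{coefficient ring} is a flat $o_L$-algebra $S$ that is $\pi$-adically separated and complete. The ring $S\ps{Z}$ is free of rank $q$ over the image of $\varphi:F(Z)\mapsto F([\pi](Z))$, and the operator $\psi_q$ on $S\ps{Z}[1/p]$ is defined by $\varphi\circ\psi_q=q^{-1}\Tr_{S\ps{Z}/\varphi(S\ps{Z})}$. We put
\[
S\ps{Z}^{\psiint}=\{F\in S\ps{Z}:\psi_q^j(F)\in S\ps{Z}\text{ for all }j\ge0\}.
\]

\begin{theorem}\label{main}
Let $L/\Qp$ be quadratic and let $S$ be a coefficient ring. The dual Katz map
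\[
\cK^*:\Hom_{o_L}(\cC,S)\to S\ps{Z},\qquad \mu\mapsto\sum_{i\ge0}\mu(\sfP_i)Z^i,
\]
is injective, and its image is $S\ps{Z}^{\psiint}$.
\end{theorem}

The proof is completed in \S\ref{end}. Taking $L=\mathbb{Q}_{p^2}$ and $S=o_K$, with $K$ a closed subfield of $\Cp$ containing $L$, gives \cite[Theorem 1.6.1]{AB}. General $S$ gives the version at the end of \cite[\S3.6]{AB}; see Remark \ref{flat} about flatness. The case of ramified $L$ appears to be new, and it needs no separate argument.

\subsection{The method, and earlier work}
The only earlier proof that we know is the one in \cite[\S3]{AB}. It studies a map $\cK:\widehat U\to\cC$ on the completed covariant bialgebra of $\cG$, and has four main steps.
\begin{enumerate}
\item The map $\cK$ is injective. This uses the Dieudonn\'e module of $\cG$, Tate's structure theory of $p$-divisible groups, filtered modules, and the expansion of locally analytic functions from \cite{ST}.
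\item The values $\cK(u)(1)$ exhaust $o_{\Cp}^{\ker\tau}$. This uses the whole Newton polygon of $\Delta_1-1$, which is computed from the uniformization of the character variety and the known valuation of $\Omega$.
\item The character $\tau$ is surjective, by local class field theory.
\item The first three steps describe the kernel of $\psi_q$. The theorem follows from decompositions of both sides as infinite products.
\end{enumerate}

We instead define the measure attached to a power series on locally constant functions, and complete only at the very end. Step (1) is then replaced by the linear independence of the characters of a finite group, and step (4) by a finite induction. Steps (2) and (3) are both replaced by a single inequality, Lemma \ref{estimate}, whose proof requires neither the valuation of $\Omega$ nor the full set of zeros of $\Delta_1-1$. None of the tools listed in (1)--(3) is used.

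Several ingredients come from \cite{AB}, and are proved again below: the formula for $\psi_q(\Delta_a)$ (\S3.1 there), the count of torsion zeros of $\Delta_1-1$ (\S3.5), the idea of turning a coefficient $P_i(\Omega)$ into a uniformizer by means of the modules $U_n$ (\S3.6), and the density of locally constant functions (sketched in \S5.3). Valuations much more precise than Lemma \ref{estimate} are found in \cite[\S3.5]{AB} and \cite{AB2}. The use of Cartier duality as an integral Fourier transform goes back to Katz \cite{Ka1,Ka2}, and is developed in general in \cite[\S7]{GHH}. Building a measure from its values on locally constant functions is the usual procedure in height one.

\section{The Lubin--Tate group}

\subsection{Notation}
The valuation $v$ on $\Cp$ is normalized by $v(\pi)=1$, and $e=v(p)$. Thus $(e,q)$ is either $(1,p^2)$ or $(2,p)$. For $n\ge1$, let $d_n=q^{n-1}(q-1)$ be the order of $(o_L/\pi^no_L)^\times$. For $n\geq 0$, let $\cG_n$ be the set of zeros of $[\pi^n](Z)$ in the maximal ideal $\mathfrak m_{\Cp}$ of $o_{\Cp}$. Note that $o_L$, $o_{\Cp}$ and $\cC$ are all coefficient rings.

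\subsection{A review of classical results}
Besides elementary facts about local fields, we rely on the following four results.
\begin{itemize}
\item[(A)] \emph{Torsion points} \cite{LT}. We have $[\pi^n](Z)\equiv Z^{q^n}\bmod\pi$. The $o_L$-module $\cG_n$ is isomorphic to $o_L/\pi^no_L$, and $v(z)\ge1/d_n$ for $z\in\cG_n$ and $n\geq 1$.
\item[(B)] \emph{Cartier duality} \cite[\S2.3 and p.~177]{Ta}. The map $a\mapsto\Delta_a|_{\cG_n}$ induces an isomorphism of groups $o_L/\pi^no_L\to\Hom(\cG_n,\Cp^\times)$. This expresses the perfectness of the pairing between the Tate modules of $\cG$ and its dual.
\item[(C)] \emph{The Ax--Sen--Tate theorem} \cite{Ax}. For a closed subgroup $H$ of $G_L$, the field $\Cp^H$ is the closure of $\overline L{}^H$.
\item[(D)] \emph{Strassman's theorem} \cite[Chapter 4, Theorem 4.1]{Cas}. Let $\sum b_iZ^i\in o_{\Cp}\ps{Z}$ be nonzero, let $r>0$ be rational, and let $i$ be the largest index at which $v(b_i)+ir$ is minimal. Then the series has at most $i$ zeros $z\in\Cp$ with $v(z)\ge r$.
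\end{itemize}

\subsection{Linear forms of finite level and the operator $\psi_q$}
For a coefficient ring $S$, we have the Weierstrass decompositions
\begin{equation}\label{weier}
S\ps{Z}=[\pi^n](Z)\cdot S\ps{Z}\oplus\bigoplus_{i<q^n}SZ^i,
\qquad
S\ps{Z}=\bigoplus_{i<q}Z^i\varphi(S\ps{Z}).
\end{equation}
Indeed, the maps $(Q,R)\mapsto[\pi^n](Z)Q+R$ and $(F_i)\mapsto\sum Z^i\varphi(F_i)$ are bijective modulo $\pi$ by (A). They are therefore bijective, since their sources and targets are flat, separated and complete. The second decomposition gives
\begin{equation}\label{psi}
\psi_q\Big(\sum_{i<q}Z^i\varphi(F_i)\Big)=\sum_{i<q}\psi_q(Z^i)F_i,
\end{equation}
where $\psi_q(Z^i)\in q^{-1}o_L\ps{Z}$ does not depend on $S$. The conjugates of $Z$ over $\varphi(o_{\Cp}\ps{Z})$ are the $q$ series $Z\oplus z$ with $z\in\cG_1$, so we also have Coleman's description \cite{Col} of the trace:
\begin{equation}\label{trace}
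\varphi\psi_q(F)=\frac1q\sum_{z\in\cG_1}F(Z\oplus z)\qquad\text{for }F\in o_{\Cp}\ps{Z}.
\end{equation}

\begin{definition}
Let $n\ge0$ and $A_n=o_L\ps{Z}/([\pi^n](Z))$.
\begin{enumerate}
\item Put $U_n=\Hom_{o_L}(A_n,o_L)$. We view its elements as linear forms on $o_L\ps{Z}$, so that $U_n\subset U_{n+1}$, and we put $V=\bigcup_nU_n[1/p]$.
\item By \eqref{weier}, $S\ps{Z}/([\pi^n](Z))=S\otimes_{o_L}A_n$. Extension of scalars therefore turns $u\in U_n[1/p]$ into an $S$-linear map $\langle u,-\rangle:S\ps{Z}[1/p]\to S[1/p]$, which does not depend on the choice of $n$. If $u\in U_n$, this map sends $S\ps{Z}$ into $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{formal}
Let $F=\sum s_iZ^i\in S\ps{Z}$ and $u\in V$.
\begin{enumerate}
\item Let $\mu:S\to S'$ be an $o_L$-linear map between coefficient rings, applied to series coefficientwise. Then $\mu(\langle u,F\rangle)=\langle u,\mu(F)\rangle$ and $\mu(\psi_q(F))=\psi_q(\mu(F))$.
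\item We have $u\circ\psi_q\in V$ and $\langle u\circ\psi_q,F\rangle=\langle u,\psi_q(F)\rangle$.
\item For $i<q^n$, there is $w\in U_n$ with $\langle w,F\rangle\equiv s_i\bmod\pi S$.
\item If $\langle w,F\rangle=0$ for all $w\in\bigcup_nU_n$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On series, $\mu$ is $o_L\ps{Z}$-linear and commutes with $\varphi$. It therefore respects both decompositions \eqref{weier}, as well as formula \eqref{psi}.

(2) Suppose that $u\in U_n[1/p]$. As $[\pi^{n+1}](Z)=\varphi([\pi^n](Z))$, the operator $\psi_q$ sends multiples of $[\pi^{n+1}](Z)$ to multiples of $[\pi^n](Z)$. Hence $u\circ\psi_q\in U_{n+1}[1/p]$. Both sides of the formula are $S$-linear in $F$, kill the multiples of $[\pi^{n+1}](Z)$, and agree on the $Z^i$, so they are equal.

(3) Let $w$ be the coefficient of $Z^i$ in the remainder modulo $[\pi^n](Z)$, and use (A).

(4) By (3), $F$ is divisible by $\pi$. Since $S$ is flat, $F/\pi$ satisfies the same hypothesis as $F$. Hence $F\in\bigcap_k\pi^kS\ps{Z}=0$.
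\end{proof}

\section{The Katz isomorphism}

\subsection{The Katz map at finite level}
Consider the series $\Delta=\sum_i\sfP_iZ^i\in\cC\ps{Z}$. Evaluating its coefficients at $a\in o_L$ gives $\Delta_a$, and $\cK^*(\mu)=\mu(\Delta)$.

\begin{definition}\leavevmode
\begin{enumerate}
\item Let $\cC_n$ be the set of $f\in\cC$ that factor through $o_L/\pi^no_L$, and let $\cC_{\lc}=\bigcup_n\cC_n$.
\item Define $\psi_{\cC}:\cC\to\cC$ by $\psi_{\cC}(f)(a)=f(a/\pi)$ for $a\in\pi o_L$, and $\psi_{\cC}(f)(a)=0$ for $a\in o_L^\times$.
\item The \emph{Katz map} $\cK:V\to\cC[1/p]$ is given by $\cK(u)=\langle u,\Delta\rangle$.
\end{enumerate}
\end{definition}

Lemma \ref{formal}(1) shows that $\cK(u)(a)=\langle u,\Delta_a\rangle$, and more generally that
\begin{equation}\label{adjoint}
\mu(\cK(u))=\langle u,\cK^*(\mu)\rangle\qquad\text{for }u\in V\text{ and }\mu\in\Hom_{o_L}(\cC,S).
\end{equation}

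\begin{lemma}\label{intertwine}
We have $\cK(u\circ\psi_q)=\psi_{\cC}(\cK(u))$ and $\psi_q(\cK^*(\mu))=\cK^*(\mu\circ\psi_{\cC})$.
\end{lemma}

\begin{proof}
By \eqref{trace}, $\varphi\psi_q(\Delta_a)=\Delta_a\cdot q^{-1}\sum_{z\in\cG_1}\Delta_a(z)$. By (B), this equals $\Delta_a=\varphi(\Delta_{a/\pi})$ if $a\in\pi o_L$, and $0$ otherwise. Thus $\psi_q(\Delta)=\psi_{\cC}(\Delta)$, where $\psi_{\cC}$ acts on the coefficients. Apply $\langle u,-\rangle$ or $\mu$ to this equation, and use Lemma \ref{formal}(1) and (2).
\end{proof}

\begin{lemma}\label{finite}
The map $\cK$ is injective on $V$, and $\cK(U_n)$ is an $o_L$-subalgebra of $\cC_n$.
\end{lemma}

\begin{proof}
The remainder of $\Delta_a$ modulo $[\pi^n](Z)$ is the unique polynomial of degree $<q^n$ that agrees with $\Delta_a$ on the $q^n$ points of $\cG_n$. By (B) it depends only on $a\bmod\pi^n$, so $\cK(U_n)\subset\cC_n$. By (B) and the linear independence of characters, these $q^n$ remainders form a basis of the polynomials of degree $<q^n$ over $\Cp$. So if $u\in U_n[1/p]$ and $\cK(u)=0$, then $u=0$.

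The group law induces a map $A_n\to A_n\otimes A_n$, $F\mapsto F(X\oplus Y)$. Given $u,u'\in U_n$, let $u''\in U_n$ be its composite with $u\otimes u'$. Since $\Delta_a(X\oplus Y)=\Delta_a(X)\Delta_a(Y)$, we have $\cK(u'')=\cK(u)\cK(u')$. Finally, $\cK$ sends the form $F\mapsto F(0)$ to $1$.
\end{proof}

\subsection{A coefficient of $\Delta_1(Z)-1$ of small valuation}
The hypothesis $[L:\Qp]=2$ enters only through the next lemma.

\begin{lemma}\label{estimate}
For every $n\ge1$, there is an $i<q^n$ such that $0<v(P_i(\Omega))\le1/d_n$.
\end{lemma}

\begin{proof}
Write $H=\Delta_1-1=\sum_{i\ge1}b_iZ^i$, so that $b_i=P_i(\Omega)$, and let $m=2n-1$. For both possible values of $(e,q)$, we have
\[
p^{\lceil m/e\rceil}=pq^{n-1}\qquad\text{and}\qquad\frac{e(q-1)}{p-1}=1+\frac qp\le q.
\]
The first number is the additive order of $1$ in $o_L/\pi^mo_L$. By (B), the character $\Delta_1$ therefore maps $\cG_m$ onto the group of $pq^{n-1}$-th roots of unity. Looking at its kernel, and at a preimage of a primitive root of unity, we find that
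\begin{itemize}
\item[(a)] $H$ has $q^m/(pq^{n-1})=q^n/p$ zeros in $\cG_m$;
\item[(b)] there is a $z\in\cG_m$ with $v(H(z))=e/(q^{n-1}(p-1))$.
\end{itemize}
If some $b_j$ were a unit, then the index in (D) would be at most $j$ for every $r>0$. This contradicts (a) for large $n$. Hence $v(b_j)>0$ for all $j\geq 1$.

Now let $i$ be the index in (D) for $r=1/d_m=1/(q^{n-1}d_n)$. By (A), the set $\cG_m$ lies in the disk $v\ge r$. So $i\ge q^n/p$ by (a) and (D), and $v(b_i)+ir\le v(H(z))$ by the ultrametric inequality. Multiplying the latter by $d_n$ and using (b), we obtain
\[
d_nv(b_i)+\frac{i}{q^{n-1}}\ \le\ 1+\frac qp\ \le\ q .
\]
The second term on the left is at least $q/p$, so $d_nv(b_i)\le1$. The first term is positive, so $i<q^n$.
\end{proof}

For $n\ge1$, let $L_n\subset\overline L$ be the fixed field of $\tau^{-1}(1+\pi^no_L)$. Then $\tau$ embeds $\Gal(L_n/L)$ into $(o_L/\pi^no_L)^\times$, so $[L_n:L]\le d_n$.

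\begin{proposition}\label{onto}
The character $\tau$ is surjective, and $\{\cK(u)(1):u\in U_n\}=o_{L_n}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
If $f\in\cC_n$, then $f(1)$ is fixed by $\tau^{-1}(1+\pi^no_L)$, and so lies in $o_{L_n}$ by (C). By Lemma \ref{finite}, $R=\{\cK(u)(1):u\in U_n\}$ is therefore an $o_L$-subalgebra of $o_{L_n}$. We claim that $R=o_{L_n}$ and $[L_n:L]=d_n$. This is clear if $d_n=1$, so assume that $d_n>1$.

Take $i$ as in Lemma \ref{estimate}. Lemma \ref{formal}(3), applied to $\Delta_1$, gives $x\in R$ with $x\equiv P_i(\Omega)\bmod\pi$. As $1/d_n<1$, we have $0<v(x)\le1/d_n$. Since $[L_n:L]\le d_n$, the extension $L_n/L$ must be totally ramified of degree $d_n$, with uniformizer $x$. Hence $o_{L_n}=o_L[x]\subset R$, and the claim follows.

In particular $\tau$ is surjective modulo every $\pi^n$. As $G_L$ is compact, $\tau$ is surjective.
\end{proof}

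\subsection{Locally constant functions}
We can now write down all elements of $\cC_{\lc}$, and show that they are dense in $\cC$.

\begin{corollary}\label{span}
Every $f\in\cC_n$ has the form $f=\cK\big(\sum_{j=0}^nu_j\circ\psi_q^j\big)$ with $u_j\in U_{n-j}$.
\end{corollary}

\begin{proof}
For $n=0$, we have $\cC_0=o_L=\cK(U_0)$ by (C). For $n\ge1$, use Proposition \ref{onto} to choose $u_0\in U_n$ such that $h=f-\cK(u_0)\in\cC_n$ vanishes at $1$. Then $h$ vanishes on $\tau(G_L)=o_L^\times$. So $h=\psi_{\cC}(f')$, where $f':a\mapsto h(\pi a)$ lies in $\cC_{n-1}$. We conclude by induction and Lemma \ref{intertwine}.
\end{proof}

\begin{lemma}\label{dense}
Every $o_L$-linear map from $\cC_{\lc}$ to a coefficient ring $S$ extends uniquely to an $o_L$-linear map $\cC\to S$.
\end{lemma}

\begin{proof}
Since $S=\varprojlim S/\pi^kS$, it suffices to show that $\cC_{\lc}/\pi^k\cC_{\lc}\to\cC/\pi^k\cC$ is bijective for all $k$. It is clearly injective.

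Let $f\in\cC$, and choose $N$ such that $f\equiv f(0)\bmod\pi^k$ on $\pi^No_L$. The values of $f$ are fixed by $\ker\tau$, and $f(0)$ is fixed by $G_L$. By (C), we have $f(0)\in o_L$, and for some $n\geq 1$ there are $x_0,\dots,x_{N-1}\in o_{L_n}$ with $x_j\equiv f(\pi^j)\bmod\pi^k$. Put
\[
h=f(0)\ \text{ on }\pi^No_L,\qquad h(\pi^j\tau(g))=g(x_j)\ \text{ for }0\le j<N\text{ and }g\in G_L.
\]
As $\tau$ is surjective and $g(x_j)$ depends only on $\tau(g)\bmod\pi^n$, this defines an element $h\in\cC_{N+n}$. By construction, $f-h\in\pi^k\cC$.
\end{proof}

\subsection{Proof of the main theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{intertwine}, the image of $\cK^*$ is stable under $\psi_q$. It is therefore contained in $S\ps{Z}^{\psiint}$.

Suppose that $\cK^*(\mu)=0$. By Corollary \ref{span}, we have $\cC_{\lc}\subset\cK(V)$. Since $S$ embeds into $S[1/p]$, formula \eqref{adjoint} shows that $\mu$ vanishes on $\cC_{\lc}$. Hence $\mu=0$ by Lemma \ref{dense}.

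Now let $F\in S\ps{Z}^{\psiint}$. Because $\cK$ is injective on $V$, we can define an $o_L$-linear map $\mu:\cC_{\lc}\to S[1/p]$ by $\mu(f)=\langle\cK^{-1}(f),F\rangle$. Writing $f$ as in Corollary \ref{span} and using Lemma \ref{formal}(2), we get
\[
\mu(f)=\sum_{j=0}^n\langle u_j,\psi_q^j(F)\rangle\ \in\ S.
\]
By Lemma \ref{dense}, $\mu$ extends to an element of $\Hom_{o_L}(\cC,S)$. If $u\in U_n$, then $\cK(u)\in\cC_{\lc}$, so \eqref{adjoint} gives $\langle u,\cK^*(\mu)\rangle=\mu(\cK(u))=\langle u,F\rangle$. Hence $\cK^*(\mu)=F$ by Lemma \ref{formal}(4).
\end{proof}

\begin{remark}\label{flat}
The flatness of $S$ is assumed in \cite[\S3.1]{AB}, where $\psi_q$ is defined, although it is not repeated in the last theorem of \cite[\S3.6]{AB}. It cannot be dropped. For $S=o_{\Cp}/\mathfrak m_{\Cp}$, the form $f\mapsto f(1)-f(0)\bmod\mathfrak m_{\Cp}$ is nonzero on the indicator function of $o_L^\times$. However, it kills every $\sfP_i$, because $v(P_i(\Omega))>0$ for $i\ge1$ by the proof of Lemma \ref{estimate}.
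\end{remark}

\begin{thebibliography}{GHH}

\bibitem[AB]{AB} K.~Ardakov and L.~Berger, \emph{Bounded functions on the character variety}, with an appendix by D.~Cri\c{s}an and J.~Yang, M\"unster J. Math. \textbf{17} (2024). References are to the version of January 2023, arXiv:2301.13650.

\bibitem[AB2]{AB2} K.~Ardakov and L.~Berger, \emph{$p$-adic Fourier theory for $\mathbf{Q}_{p^2}$ and the Monna map}, arXiv:2405.05726.

\bibitem[Ax]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[BSS]{BSS} L.~Berger, J.~Sprang and R.~Steingart, \emph{Bounded functions on the character variety for quadratic extensions of $\Qp$}, arXiv:2611.21796.

\bibitem[Cas]{Cas} J.~W.~S.~Cassels, \emph{Local fields}, London Math. Soc. Student Texts 3, Cambridge University Press, 1986.

\bibitem[Col]{Col} R.~Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53} (1979), 91--116.

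\bibitem[Cv]{Cv} U.~A.~Colovi\'c, \emph{On the ring of bounded functions on the character variety}, arXiv:2611.25162.

\bibitem[GHH]{GHH} A.~Graham, P.~van Hoften and S.~Howe, \emph{$p$-adic Fourier theory in families}, arXiv:2507.05374.

\bibitem[Ka1]{Ka1} N.~M.~Katz, \emph{Formal groups and $p$-adic interpolation}, Journ\'ees arithm\'etiques de Caen, Ast\'erisque \textbf{41--42} (1977), 55--65.

\bibitem[Ka2]{Ka2} N.~M.~Katz, \emph{Divisibilities, congruences, and Cartier duality}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 667--678.

\bibitem[LT]{LT} J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. (2) \textbf{81} (1965), 380--387.

\bibitem[ST]{ST} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

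\end{thebibliography}

\end{document}
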